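\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\bN}{\mathbf N}
\newcommand{\ov}{\overline}
\newcommand{\Mbar}{\overline M}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Singularities of the Givental wave function}
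\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Givental's higher-genus potentials remain analytic when the space underlying a Landau--Ginzburg model degenerates. For a toroidal degeneration with finite logarithmic critical locus, the cohomological field theory attached to a logarithmic volume form extends holomorphically over the boundary in all genera. This extends Milanov's analyticity theorem from smooth to logarithmically smooth families. We use it to solve, in codimension one, the problem of Coates and Iritani on the singularities of the Givental wave function along the locus of degenerate Laurent polynomials. For every component of that locus we extend the B-model and bound the poles of the wave function by a determinant defined in genus zero. For components coming from even-dimensional faces, and from facets of reflexive polytopes, the wave function is regular: conifold poles come only from the choice of volume form. A five-dimensional example shows that for other faces our extension can be singular already in genus zero.
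\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Givental's formula~\cite{Givental:semisimple,Givental:quantization} builds higher-genus potentials from a Morse function $W$ and a volume form. Its ingredients are the stationary phase expansions of oscillatory integrals at the critical points of $W$. Coates and Iritani~\cite{CI} showed that these potentials glue to a global section of a Fock sheaf, the \emph{Givental wave function}. For the mirror of a weak Fano toric orbifold, this section is the analytic continuation of the Gromov--Witten potential.

To use a global section one has to know where it is singular. The terms of Givental's formula blow up in two situations. In the first, critical points collide. Givental conjectured that the poles then cancel, and Milanov proved it~\cite{Milanov}. In the second, critical points leave the space on which $W$ is defined. For toric mirrors this happens along the divisor of degenerate Laurent polynomials, which contains the conifold points of the physics literature. Coates and Iritani single out the behaviour of the wave function along this divisor as the question left open by their work~\cite[\S8.1]{CI}.

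We treat the second situation by following the escaping critical points into a degeneration of the underlying space, and proving an analyticity theorem there.

\medskip

\noindent
{\bf Analyticity at Logarithmic Points.}
Let $Y\to S$ be a toroidal degeneration and let $W$ be a function on $Y$ with finite logarithmic critical locus (Definition~\ref{def:germ}). Semistable degenerations are examples. The logarithmic twisted de~Rham complex defines a Brieskorn lattice $\sfF$ over $S$, including over the boundary. Where $W$ is a Morse function on a smooth fiber, Givental's formula assigns to a section $\zeta$ of $\sfF$ and a unitary frame of $\sfF$ a cohomological field theory $\Omega^\zeta=(\Omega^\zeta_{g,n})$. The integrals of $\Omega^\zeta$ against $\psi$-classes are the correlation functions of the wave function at the point $-z\zeta$.

\begin{theorem}[see Theorem~\ref{thm:log}]\label{thm:intro1}
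Suppose that $W$ is a Morse function on the general fiber. The higher residue pairing extends to a non-degenerate pairing on $\sfF$. If $\zeta$ is the class of a nowhere-vanishing logarithmic volume form then, in every unitary frame of $\sfF$, all the classes $\Omega^\zeta_{g,n}$ extend holomorphically over $S$.
\end{theorem}

For an arbitrary section $\zeta$ we prove that $P(\zeta)^{5g-5+2n}\,\Omega^\zeta_{g,n}$ is holomorphic. Here $P(\zeta)$ is the determinant of the map $f\mapsto f\zeta$ from the Jacobi algebra to $\sfF/z\sfF$. For a miniversal family this says that the wave function is a section of the logarithmic Fock sheaf (Corollary~\ref{cor:Fock}).

\medskip

\noindent
{\bf Degenerate Laurent Polynomials.}
Let $\Delta$ be a lattice polytope with the origin in its interior, whose lattice points generate the lattice. Each divisorial component of the locus of degenerate Laurent polynomials with Newton polytope $\Delta$ is the discriminant of a face $F$ of $\Delta$.

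\begin{theorem}[see Theorem~\ref{thm:toric}]\label{thm:intro2}
Near a general point of the discriminant of $F$, and after passing to a cyclic cover, the B-model Brieskorn lattice extends across the discriminant so that the pairing is non-degenerate, algebraic differential forms have poles of finite order, and
\[
P(\zeta)^{5g-5+2n}\,\Omega^\zeta_{g,n}
\]
is holomorphic for all $g$, $n$ and $\zeta$. Suppose that $F$ has even dimension, or is a facet at lattice distance one from the origin. Then $P(\zeta)$ is a unit for general $\zeta$, so that $\Omega^\zeta$ itself is holomorphic.
\end{theorem}

In particular the wave function is regular at a general point of the discriminant of any facet of a reflexive polytope, in any dimension. This is consistent with the well-known conifold poles. In dimension three a conifold point is modelled on the large radius limit of $\mathbb P^1$, and the invariant volume form on the torus meets the locus $P=0$ there (Example~\ref{ex:conifold}). For other faces, $P$ can vanish identically along the discriminant (Example~\ref{ex:singular}).

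\medskip

\noindent
{\bf The Method.}
No deformation of the function $W$ can move a logarithmic critical point off the deepest stratum of the special fiber. We deform the one-form $dW$ instead, by adding closed logarithmic one-forms. In the enlarged family the critical points meet the singularities of the fibers only in codimension two. Hartogs' theorem then reduces Theorem~\ref{thm:intro1} to the $A_2$ singularity.

\begin{remark}
Our answer to the question of Coates and Iritani has two limitations. We construct the extension only at general points of each component of the degenerate locus. We also do not compute the polar parts of the potentials in flat co-ordinates, so we do not prove a gap condition.
\end{remark}

\section*{Relation to Other Work}

For smooth families, Theorem~\ref{thm:intro1} is due to Milanov~\cite{Milanov} at the level of ancestor potentials. Janda~\cite{Janda} proved an extension theorem for cohomological field theories at a smooth point of the caustic. The reduction to the $A_2$ singularity comes from these papers. For the $A_2$ case we use Witten's $3$-spin class, following Pandharipande--Pixton--Zvonkine~\cite{PPZ} and Teleman~\cite{Teleman}. The exponent $5g-5+2n$ appears in~\cite{CI,CI:convergence}.

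Logarithmic extensions of toric mirrors at large radius limit points were constructed in genus zero in~\cite{RS,MR,CCIT,CMW}. At those points, regularity in higher genus follows from Gromov--Witten theory~\cite[\S8.1]{CI}. The logarithmic one-forms that we add are the terms which define Givental's equivariant mirrors~\cite{Givental:quantization}. Critical values that tend to infinity, as in \S\ref{sec:III}, were studied for toric wall-crossings by Iritani~\cite{Iritani:discrepant}.

The conifold gap has been proved for local $\mathbb P^2$ by Brini~\cite{Brini}, for toric mirror curves by Chen--Chen--Fang--Zong~\cite{CCFZ}, and for the quintic by Chang--Guo--You--Zhang~\cite{CGYZ}. These theorems give the exact polar part of the primary potential of a Calabi--Yau threefold. Ours concern the whole cohomological field theory, for all volume forms and in all dimensions. Limits of categorical enumerative invariants are studied in~\cite{CEI}.

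\section*{Plan of the Paper}

In \S\ref{sec:Givental} we recall Givental's formula, define regularity, and treat the $A_2$ singularity. In \S\ref{sec:log} we prove the analyticity theorem. In \S\ref{sec:toric} we construct toroidal models for degenerate Laurent polynomials. Two examples are given in \S\ref{sec:examples}.

\section{Givental's Formula}\label{sec:Givental}

\subsection{The Graph Sum}

Let $U$ be a complex manifold and let $\sfF$ be a free $\cO_U[\![z]\!]$-module of rank $N$. A \emph{semisimple trivialization} is an isomorphism $\Psi=(\Psi_1,\dots,\Psi_N)\colon\sfF\to\cO_U[\![z]\!]^N$. It defines a pairing
\begin{equation}\label{eq:pairing}
(s_1,s_2)=\sum_{i=1}^N\Psi_i(s_1)(-z)\,\Psi_i(s_2)(z).
\end{equation}
A \emph{unitary frame} is an isomorphism $\Phi\colon H\otimes\cO_U[\![z]\!]\to\sfF$ with $(\Phi v,\Phi w)=\eta(v,w)$ for all $v,w\in H$. Here $H$ is a vector space with a non-degenerate symmetric form $\eta$.

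For a series $a(z)=a_0+a_1z+\cdots$ with $a_0\ne0$, set
\begin{equation}\label{eq:vertex}
K^a_{g,n}=\sum_{m\ge0}\frac{a_0^{2-2g-n-m}}{m!}\,
\pi_{m*}\Big(\prod_{j=1}^m\psi_{n+j}\big(a_0-a(\psi_{n+j})\big)\Big)\in H^\bullet(\Mbar_{g,n}),
\end{equation}
where $\pi_m$ forgets the last $m$ markings. Only terms with $m\le3g-3+n$ contribute.

Let $\zeta\in\sfF$, write $\zeta_i=\Psi_i(\zeta)$, and suppose that no $\zeta_i(0)$ vanishes. Put $M=\Psi\Phi$. The class $\Omega^\zeta_{g,n}(v_1,\dots,v_n)$ is a sum over stable graphs $\Gamma$ of type $(g,n)$ and over labellings of the vertices by $\{1,\dots,N\}$. Each summand has weight $1/|\Aut\Gamma|$. It is the push-forward to $\Mbar_{g,n}$ of the product of:
\begin{itemize}
\item $K^{\zeta_i}_{g_v,n_v}$, for each vertex $v$ with label $i$;
\item the $i$th component of $M(\psi_l)v_l$, for each leg $l$ at a vertex with label $i$;
\item the $(i,j)$ entry of $\big(I-M(\psi')\eta^{-1}M(\psi'')^{\rm T}\big)/(\psi'+\psi'')$, for each edge whose ends have labels $i$ and $j$.
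\end{itemize}
This is the $R$-matrix action of $M^{-1}$ on a direct sum of rank-one theories~\cite[\S2]{PPZ}. So $\Omega^\zeta$ is a cohomological field theory, in general without a unit. It does not change if the $\Psi_i$ are permuted or multiplied by signs.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item The class $\big(\prod_i\zeta_i(0)\big)^{5g-5+2n}\,\Omega^\zeta_{g,n}$ is a polynomial in finitely many coefficients of $\zeta$.
\item The derivative with respect to $\zeta$ in the direction $z^j\Phi(w)$ is given by
\[
\partial\,\Omega^\zeta_{g,n}(v_1,\dots,v_n)=-\pi_{1*}\big(\psi_{n+1}^{j+1}\,\Omega^\zeta_{g,n+1}(v_1,\dots,v_n,w)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The pole of \eqref{eq:vertex} at $a_0=0$ has order at most $5g-5+2n$. A stable graph with edge set $E$ satisfies
\begin{equation}\label{eq:count}
\sum_v(5g_v-5+2n_v)=5g-5+2n-|E|,
\end{equation}
and each summand on the left is positive. This proves (1).

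For (2), we first observe that
\[
\partial K^a_{g,n}/\partial a_j=-\pi_{1*}(\psi_{n+1}^{j+1}K^a_{g,n+1}).
\]
Indeed, $\psi_{n+1}$ agrees with its pull-back along $\pi_m$ after multiplication by the $\psi$-classes of the forgotten points. The formula then follows directly from \eqref{eq:vertex} if $j\ge1$, and from the dilaton equation if $j=0$.

Now expand the right-hand side of (2) as a graph sum. The factor $\psi_{n+1}$ kills the graphs in which the last leg lies on a trivalent vertex of genus zero. Every other graph is obtained by adding a leg at a vertex of a stable graph of type $(g,n)$. The factor $\psi_{n+1}$ also lets us replace the other $\psi$-classes at that vertex by their pull-backs. So (2) follows from the Leibniz rule.
\end{proof}

\subsection{Regularity}

Suppose now that $\sfF$ is defined on $U$, but that $\Psi$ is given only locally on a dense open subset $U^\circ$, up to permutations and signs. Let $P$ be a polynomial function on the fibers of $\sfF/z\sfF$ with coefficients holomorphic on $U$. We assume that, locally on $U^\circ$, $P(\zeta)$ equals $\prod_i\zeta_i(0)$ times a nowhere-vanishing function on the base.

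\begin{definition}\label{def:regular}
The triple $(\sfF,\Psi,P)$ is \emph{regular} at a point of $U$ if, near that point:
\begin{description}
\item[(Pairing)] the pairing \eqref{eq:pairing} extends holomorphically and is non-degenerate at $z=0$;
\item[(Pole)] in some unitary frame, each $P(\zeta)^{5g-5+2n}\,\Omega^\zeta_{g,n}$ is a polynomial in $\zeta$ with holomorphic coefficients.
\end{description}
\end{definition}

Unitary frames exist locally when (Pairing) holds. Take a basis with Gram matrix $G=I+O(z)$ and multiply it by $G^{-1/2}$.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item If {\rm(Pole)} holds in one unitary frame then it holds in all of them.
\item Regularity is preserved by direct sums, and by pull-back along holomorphic maps for which the preimage of $U^\circ$ is dense.
\item A triple which is regular outside an analytic subset of codimension at least two is regular everywhere.
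\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\Phi$ by $\Phi R^{-1}$ replaces $\Omega^\zeta$ by $R\,\Omega^\zeta$, because the $R$-matrix action is a group action~\cite[\S2]{PPZ}. This is a finite graph sum with vertex terms $\Omega^\zeta_{g_v,n_v}$ and with holomorphic leg and edge terms. So (1) follows from \eqref{eq:count}. Part (2) is clear in a direct sum of frames, respectively in the pulled-back frame.

For (3), each coefficient of the pairing extends by Hartogs' theorem. The determinant of the pairing at $z=0$ has no zeros in codimension one, so it has none at all. There is therefore a unitary frame near each point. By (1), the coefficients in (Pole) for this frame are holomorphic outside codimension two. They extend by Hartogs' theorem.
\end{proof}

\subsection{Stationary Phase}\label{sec:phase}

Let $W$ be a holomorphic family of functions on $d$-dimensional manifolds, with finite critical locus. Its \emph{Brieskorn lattice} is the top cohomology of the relative complex $(\Omega^\bullet[\![z]\!],\,z\,\mathrm d+\mathrm dW\wedge)$. It carries the Gauss--Manin connection
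\begin{align}\label{eq:GM}
\nabla_v=\operatorname{Lie}_{\tilde v}+\frac{\tilde v(W)}z&&
\nabla_{z\partial_z}=z\partial_z-\frac Wz-\frac d2
\end{align}
where $\tilde v$ lifts the vector field $v$ on the base. Near a non-degenerate critical point $p$, choose co-ordinates with $W=W(p)-\frac12\sum x_i^2$, and set
\[
\Psi_p\big(\varphi\,\mathrm dx_1\cdots\mathrm dx_d\big)=\Big(\exp\big(\tfrac z2\textstyle\sum_i\partial_{x_i}^2\big)\varphi\Big)(0).
\]
This is the stationary phase expansion of $e^{-W(p)/z}(2\pi z)^{-d/2}\int e^{W/z}\varphi\,\mathrm dx$; see~\cite{AGV}. It is independent of the co-ordinates up to sign, and it depends on $W$ only through $\mathrm dW$. It carries $\nabla$ to $\mathrm d+\mathrm d(W(p)/z)$. Adding squares of new variables to $W$ changes neither the lattice nor $\Psi_p$.

If all critical points are non-degenerate, the maps $\Psi_p$ form a semisimple trivialization. Then \eqref{eq:pairing} is the higher residue pairing, up to a constant factor. If the critical values are also distinct, $\Psi$ is the inverse of the trivialization in~\cite[\S7.1]{CI}, by the uniqueness statement there. In that case, by~\cite[\S5.2, \S7.2]{CI}, the correlation functions of the Givental wave function at the point $-z\zeta$, in the polarization defined by $\Phi$, are
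\begin{equation}\label{eq:correlators}
\int_{\Mbar_{g,n}}\Omega^\zeta_{g,n}(v_1,\dots,v_n)\,\psi_1^{j_1}\cdots\psi_n^{j_n}.
\end{equation}

\begin{lemma}\label{lem:A2}
Let $\sfF$ be the Brieskorn lattice of $W=x^3/3-t_1x-t_0$, and let $P(\zeta)=\alpha^2-t_1\beta^2$ for $\zeta\equiv(\alpha+\beta x)\,\mathrm dx\bmod z$. Then $(\sfF,\Psi,P)$ is regular on $\C^2$.
\end{lemma}

\begin{proof}
In $\sfF$ we have $x^2\equiv t_1$, $x^3\equiv t_1x-z$ and $x^4\equiv t_1^2-2zx$. In the frame $(\mathrm dx,x\,\mathrm dx)$ the connection is therefore
\begin{align*}
\nabla_{\partial/\partial t_i}=\frac\partial{\partial t_i}-\frac{x^i*}z&&
\nabla_{z\partial_z}=z\partial_z+\frac{(t_0+\frac23t_1x)*}z+\operatorname{diag}\big(-\tfrac16,\tfrac16\big)
\end{align*}
where $*$ is the product of $\C[t_1,x]/(x^2-t_1)$. At $z=0$ the pairing is the constant form $\eta$ with $\eta(1,x)=-1$ and $\eta(1,1)=\eta(x,x)=0$. This form is $\nabla$-flat. For $t_1\ne0$ the critical values are distinct, so a flat pairing is diagonal and independent of $z$ in the trivialization $\Psi$. It is thus determined by its value at $z=0$. Hence \eqref{eq:pairing} equals $\eta$, and our frame is unitary.

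We have found the Frobenius manifold with potential $-(t_0^2t_1/2+t_1^4/24)$. After the substitution $t_1\mapsto-t_1$, this is the genus-zero potential of Witten's $3$-spin theory with its part of complex degree $j$ multiplied by $(-3)^j$. The shift of that theory to the point $t$ is polynomial in $t$. For $t_1\ne0$ it is homogeneous and semisimple, so it equals $\Omega^{\mathrm dx}$ by Teleman's theorem~\cite{Teleman}; see~\cite[\S1]{PPZ}.

Thus every $\Omega^{\mathrm dx}_{g,n}$ is holomorphic in $t$. By Lemma~\ref{lem:formal}(2), so are all the derivatives of $\Omega^\zeta_{g,n}$ with respect to $\zeta$ at $\zeta=\mathrm dx$. By Lemma~\ref{lem:formal}(1), $P(\zeta)^{5g-5+2n}\Omega^\zeta_{g,n}$ is a polynomial in $\zeta$. We have just shown that its Taylor coefficients at $\mathrm dx$ are holomorphic.
\end{proof}

\section{Analyticity at Logarithmic Points}\label{sec:log}

\subsection{Toroidal Germs}

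Let $V$ be a normal affine toric variety. Let $\mu_1,\dots,\mu_r$ be multiplicatively independent characters which are regular on $V$, and assume that the divisor of $\mu_1\cdots\mu_r$ is the reduced toric boundary. Consider the family
\[
\pi\colon Y=V\times\C^m\times\C^{m'}\longrightarrow\C^r\times\C^{m'},\qquad(v,x,s)\longmapsto(\mu(v),s).
\]
Choose characters $w_1,\dots,w_l$ that complete the $\mu_i$ to a $\Q$-basis of the character group, and put $d=l+m$. The sheaf $\Omega^1$ of relative logarithmic one-forms is free on the $\mathrm d\log w_i$ and the $\mathrm dx_j$. We write $(\Omega^\bullet,\mathrm d)$ for the relative logarithmic de~Rham complex.

Let $Y^\circ\subset Y$ be obtained by removing the orbits of codimension at least two from $V$. Near the open orbit of a boundary divisor, exactly one $\mu_i$ vanishes, and it does so to first order. So $\pi$ is smooth on $Y^\circ$, and $\Omega^\bullet$ is the ordinary relative de~Rham complex there.

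\begin{definition}\label{def:germ}
A \emph{toroidal germ} is the germ of a holomorphic function $W$ at a point $y_0\in\pi^{-1}(0)$ such that $y_0$ is an isolated zero of $\mathrm dW\in\Omega^1$ on $\pi^{-1}(0)$. A \emph{twisted} toroidal germ is a toroidal germ together with an element $\tau$ of order two in the torus of $V$ which fixes $y_0$, $W$ and each $\mu_i$.
\end{definition}

The element $\tau$ acts freely on $Y^\circ$, since some $\mu_i$ is injective on the stabilizer of a general point of each boundary divisor. Twisted germs will be needed for faces of odd dimension in \S\ref{sec:toric}.

Let $S$ be a small neighbourhood of the origin in $\C^r\times\C^{m'}$, and let $Z$ be the zero scheme of $\mathrm dW$ near $y_0$. It is finite over $S$. Since $Y$ is Cohen--Macaulay~\cite{Hochster}, the $d$ components of $\mathrm dW$ form a regular sequence. So $Z$ is flat over $S$, and $(\Omega^\bullet,\mathrm dW\wedge)$ resolves $\Omega^d\otimes\cO_Z$. By induction on $j$, the complex $(\Omega^\bullet[z]/z^j,\,z\,\mathrm d+\mathrm dW\wedge)$ has cohomology only in degree $d$, supported on $Z$. Define
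\begin{align*}
\sfJ=\pi_*\cO_Z&&
\sfF=\varprojlim_j\pi_*\mathcal H^d\big(\Omega^\bullet[z]/z^j,\ z\,\mathrm d+\mathrm dW\wedge\big).
\end{align*}
The same induction shows that $\sfF$ is free over $\cO_S[\![z]\!]$, with $\sfF/z\sfF=\pi_*(\Omega^d\otimes\cO_Z)$. Its formation commutes with base change, because that is true modulo $z$. Formula \eqref{eq:GM}, applied to logarithmic vector fields, defines a flat connection on $\sfF$ with logarithmic poles along $\mu_1\cdots\mu_r=0$.

For a twisted germ we replace $\sfJ$ by its $\tau$-invariant part and $\sfF$ by its anti-invariant part.

A point of $S$ is a \emph{Morse point} if all the points of $Z$ above it lie in $Y^\circ$ and are non-degenerate. Near a Morse point the maps $\Psi_p$ give a semisimple trivialization $\Psi$ of $\sfF$. In the twisted case we take one point $p$ from each $\tau$-orbit. If Morse points exist then $\sfJ$ and $\sfF/z\sfF$ have the same rank, and we set
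\begin{equation}\label{eq:P}
P(\zeta)=\det\big(\sfJ\to\sfF/z\sfF,\ f\mapsto f\zeta\big).
\end{equation}
This is defined up to a unit of $\cO_S$. Near a Morse point it is a unit multiple of $\prod_i\zeta_i(0)$.

\subsection{The Analyticity Theorem}

\begin{theorem}\label{thm:log}
Consider a toroidal germ, twisted or not, for which Morse points are dense in $S$. Then $(\sfF,\Psi,P)$ is regular at the origin. If the germ is untwisted and $\zeta$ is the class of a generator of $\Omega^d$, then $P(\zeta)$ is a unit, and $\Omega^\zeta_{g,n}$ is holomorphic in every unitary frame.
\end{theorem}

\begin{proof}
The second statement follows from the first, since $\zeta$ freely generates $\sfF/z\sfF$ over $\sfJ$.

\emph{Step 1: deformation of the one-form.} Choose generators of the co-ordinate ring of $V$, or of its $\tau$-invariant subring in the twisted case. Let $\cP$ be the space of functions which are polynomials of degree at most three in these generators and $x_1,\dots,x_m$. Over $\widetilde S=S\times\cP\times\C^l$ consider the closed relative logarithmic one-form
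\[
\alpha=\mathrm dW+\mathrm dh+\sum_{i=1}^l\chi_i\,\mathrm d\log w_i,\qquad h\in\cP,\quad\chi\in\C^l.
\]
It is $\tau$-invariant in the twisted case. The definitions of $Z$, $\sfJ$, $\sfF$, $\Psi$ and $P$ use only the closed form $\mathrm dW$. They therefore make sense for $\alpha$ over a neighbourhood of the origin in $\widetilde S$, and restrict to the original objects over $S$. Write $\widetilde Z$ for the zero scheme of $\alpha$. By Lemma~\ref{lem:regular}(2), it suffices to prove regularity over $\widetilde S$.

\emph{Step 2: the bad locus has codimension two.} The equations $\alpha=0$ express the $\chi_i$, and the coefficients of $x_1,\dots,x_m$ in $h$, as functions of the remaining variables. So $\widetilde Z$ is isomorphic to an open subset of the product of $Y$ with a vector space. The points of $\widetilde Z$ that do not lie over $Y^\circ$ thus have codimension at least two. Since $\widetilde Z\to\widetilde S$ is finite and flat, their image $B_1\subset\widetilde S$ is analytic of codimension at least two.

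Near a point $y\in Y^\circ$, the form $\alpha$ is the differential of a holomorphic function. The elements of $\cP$ realize every $3$-jet at $y$ along the fiber. In the twisted case this uses that $V\to V/\tau$ is \'etale at $y$. Among $3$-jets with vanishing differential, the degenerate ones have codimension one, and those of type neither $A_1$ nor $A_2$ have codimension at least two. Hence Morse points are dense in $\widetilde S$. Moreover there is an analytic subset $B_2\subset\widetilde S\setminus B_1$ of codimension at least two, outside which every zero of $\alpha$ has type $A_1$ or $A_2$.

\emph{Step 3: regularity.} Take a point of $\widetilde S\setminus(B_1\cup B_2)$. Near this point, $(\sfF,\Psi,P)$ is a direct sum indexed by the zeros of $\alpha$ above it, or by their $\tau$-orbits. A summand of type $A_1$ is regular by Lemma~\ref{lem:formal}(1). At a zero of type $A_2$, the Morse lemma with parameters and versality~\cite{AGV} give co-ordinates along the fibers in which
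\[
\alpha=\mathrm d\Big(x_1^3/3-t_1x_1-\tfrac12\sum_{i\ge2}x_i^2\Big)
\]
for some holomorphic function $t_1$ on the base. This summand is a pull-back of the triple in Lemma~\ref{lem:A2}, so it is regular. Lemma~\ref{lem:regular}(3) now gives regularity first along $B_2$ and then along $B_1$.
\end{proof}

We restate the theorem in the language of~\cite[\S4.14]{CI}.

\begin{corollary}\label{cor:Fock}
Suppose that a miniversal $\log$-cTEP structure is tame semisimple on a dense open set, and is locally a direct sum of Brieskorn lattices of toroidal germs as in Theorem~\ref{thm:log}. Let $\mathsf P$ be an opposite module over an open set $U$, which may meet the logarithmic divisor. Then the Givental wave function extends to an element of the logarithmic Fock space $\mathfrak{Fock}(U;\mathsf P)$.
\end{corollary}

\begin{proof}
The opposite module gives local unitary frames. Miniversality identifies the logarithmic tangent sheaf with $\sfJ$, so \eqref{eq:P} is the discriminant of~\cite{CI}. Under the Kodaira--Spencer isomorphism, the correlation functions are the integrals \eqref{eq:correlators}. By Theorem~\ref{thm:log} they extend to logarithmic tensors with poles only along $P=0$.

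The conditions (Yukawa), (Jetness) and (Grading \& Filtration) of~\cite{CI} hold by continuity. The pole condition there asks that certain polynomials with holomorphic coefficients be divisible by powers of $P$. This holds over a dense open set. By miniversality $P$ is a non-zero polynomial on every fiber, so multiplication by $P$ is an inclusion of vector bundles on polynomials of bounded degree. The divisibility therefore holds over all of $U$.
\end{proof}

\section{Degenerate Laurent Polynomials}\label{sec:toric}

\subsection{Statement}

Let $\bN$ be a lattice of rank $d$. Let $\Delta\subset\bN_\R$ be a lattice polytope with the origin in its interior, such that $\cA=\Delta\cap\bN$ generates $\bN$. On $T=\Spec\C[\bN]$ consider the Laurent polynomials
\[
W_a=\sum_{\beta\in\cA}a_\beta X^\beta,\qquad a\in(\C^\times)^\cA.
\]
For a proper face $F$ of $\Delta$, let $D_F$ be the closure of the set of $a$ for which $\sum_{\beta\in F}a_\beta X^\beta$ has a critical point on $T$. Away from these sets, the critical scheme of $W_a$ is finite and flat over the parameter space. The B-model cTEP structure $\sfF$ is then the direct sum of the Brieskorn lattices of the critical points~\cite[\S3]{Iritani:integral}, \cite[\S8.1]{CI}.

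For general $a$ the function $W_a$ is Morse. Its critical values are distinct, because the derivatives of a critical value with respect to the $a_\beta$ determine the critical point. So \eqref{eq:correlators} computes the Givental wave function. A different normalization of the pairing only multiplies each correlation function by a constant.

\begin{theorem}\label{thm:toric}
Suppose that $D_F$ is a hypersurface, with local equation $\mu$ at a general point $a_*$. After a base change $\mu=\nu^e$, the lattice $\sfF$ extends across $\nu=0$ as a direct sum $\ov\sfF$ of Brieskorn lattices of possibly twisted toroidal germs. It has the following properties.
\begin{enumerate}
\item On each summand, $\nabla-\mathrm d(u/z)$ has a logarithmic pole along $\nu=0$, for some meromorphic function $u$ on the base.
\item Every algebraic $d$-form on $T$ defines a section of $\nu^{-j}\,\ov\sfF$ for some $j$.
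\item The triple $(\ov\sfF,\Psi,P)$ is regular.
\item Suppose that $\dim F$ is even, or that $F$ is a facet at lattice distance one from the origin. Then all the germs can be taken to be untwisted. In particular there is a section $\zeta$ of $\ov\sfF$ such that $P(\zeta)$ is a unit and every $\Omega^\zeta_{g,n}$ is holomorphic.
\end{enumerate}
\end{theorem}

Property (2) matters: the lattice defined by $\Psi$ itself is trivially regular, but in it the coefficients of an algebraic form can have poles of unbounded order as the power of $z$ grows.

To prove the theorem we divide the critical points into three types, and construct a toroidal germ around each.

\subsection{Co-ordinates near a Node}\label{sec:node}

Put $k=\dim F$. Split $\bN=\bN_F\oplus\ov\bN$, where $\bN_F$ is the saturated sublattice parallel to $F$, and write $(x,\rho)$ for the corresponding co-ordinates on $T$. Let $C\subset\ov\bN$ be the image of $\cA$, and let $b\in C$ be the image of $F$. Then
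\[
W_a=\sum_{c\in C}f_c(x)\rho^c,
\]
and $f_b(x)\rho^b$ is the part of $W_a$ supported on $F$. The origin is interior to the convex hull of $C$. So $-b$ is a combination, with strictly positive coefficients, of the vectors $c\in C\setminus\{b\}$, and also of the vectors $c-b$.

When the projective dual of a variety is a hypersurface, a general tangent hyperplane is tangent at a single point, and the tangency is non-degenerate~\cite[Chapter~1]{GKZ}. Apply this to the toric variety defined by $F\cap\bN$. At $a_*$, the hypersurface $f_b=0$ has only nodes, and they form one orbit of a finite group which multiplies $f_b$ by roots of unity. The critical value $\mu(a)$ of $f_b$ near one node is a local equation for $D_F$. We complete it to co-ordinates $(\mu,s)$ centred at $a_*$.

The derivative $\partial\mu/\partial a_\beta$ is non-zero exactly when $\beta\in F$. So distinct faces give distinct hypersurfaces, and $a_*$ lies on no other $D_{F'}$.

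Near each node there are co-ordinates $y$, depending holomorphically on $a$, such that
\begin{align*}
f_b=\kappa_b\mu+q(y)&&q(y)=\sum_{i=1}^{\lfloor k/2\rfloor}y_iy_i'+y_0^2
\end{align*}
where $\kappa_b$ is a root of unity. The variable $y_0$ is present only if $k$ is odd. Put $m_b=\mu\rho^b$, and $m_c=\rho^c$ for $c\ne b$. Then
\begin{equation}\label{eq:W}
W=\rho^bq(y)+\kappa_bm_b+\sum_{c\ne b}f_c(y)\,m_c.
\end{equation}

For $c\ne b$, let $\kappa_c$ be the value of $f_c$ at the node when $a=a_*$. These numbers vary freely on $D_F$, since $D_F$ imposes no condition on the coefficients outside $F$. We may therefore assume that they are non-zero, and that finitely many instances of the following condition hold.

\begin{description}
\item[(Morse)] Let $L_0\subset L_1$ be subspaces of $\ov\bN_\Q$, and let $I\subset C\cap(L_1\setminus L_0)$ span $L_1/L_0$. Give the characters in $L_0$ values that are algebraic functions of the $\kappa_c$ with $c\in L_0$. Then $\sum_{c\in I}\kappa_c\rho^c$, as a function of the remaining characters in $L_1$, has only non-degenerate critical points.
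\end{description}

Indeed, the logarithmic gradient of this sum is a submersion as a function of the coefficients $(\kappa_c)_{c\in I}$. So Sard's theorem gives the condition for general coefficients. The condition is invariant under a common rescaling of the coefficients, so it does not matter that $\kappa_b$ is fixed.

\begin{lemma}\label{lem:escape}
Suppose that an arc of critical points of $W_a$ leaves every compact subset of $T$ as $a\to a_*$. Then $x$ tends to a node, $\rho^{c-b}\to0$ for all $c\ne b$, and $\rho^{-b}\to0$. Moreover $W_{a_*}$ has only finitely many critical points on $T$.
\end{lemma}

\begin{proof}
The arc has a limit in the projective toric variety with polytope $\Delta$, lying in the orbit of some proper face $F'$. Divide the critical point equations by a monomial of $F'$ and pass to the limit. This shows that $a_*\in D_{F'}$, so $F'=F$ and the limit is a node. The first statement follows.

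Suppose that the second statement fails for general $a_*$. Then some component of the critical locus over $D_F$ dominates $D_F$ and has fibers of positive dimension. On the smooth part of this component, the total differential of $W$ is $\sum_\beta X^\beta\,\mathrm da_\beta$. Hence $\sum_\beta\mathrm dX^\beta\wedge\mathrm da_\beta=0$.

Contract this identity with a vector tangent to a fiber. The variety $D_F$ is a product, with the $a_\beta$ for $\beta\notin F$ as co-ordinates on one factor. So each $X^\beta$ with $\beta\notin F$ is locally constant on a general fiber. A curve in such a fiber has a branch going to infinity. Along this branch $x$ converges, so every $\rho^c$ with $c\ne b$ has a finite non-zero limit. This contradicts $\rho^{-b}\to0$.
\end{proof}

Since $a_*$ is general, $W_a$ is Morse for all $a$ near $a_*$ with $\mu\ne0$. Put $\mu=\nu^e$ with $e$ sufficiently divisible. We will enlarge $e$ finitely many times. Each critical point $p$ is now a single-valued function of $(\nu,s)$, and each of its co-ordinates is a power of $\nu$ times a unit. Write $\ord$ for the order along $\nu=0$. We say that $p$ has:
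\begin{description}
\item[Type I] if it has a limit in $T$;
\item[Type II] if it tends to a node and $\ord m_c(p)\ge0$ for all $c$;
\item[Type III] if it tends to a node and $\ord m_c(p)<0$ for some $c$.
\end{description}
By Lemma~\ref{lem:escape}, a point of Type I tends to an isolated critical point of $W_{a_*}$. The germ of $W$ there is an untwisted toroidal germ with $V=\C$.

\subsection{Toric Models}\label{sec:models}

We will use the following standard construction twice. Take finitely many monomials $\nu^{h_c}\rho^c$ whose exponents $c$ lie in a lattice $\Lambda$ and positively span $\Lambda_\R$. Suppose that the polytope
\[
\Pi=\{v\in\Hom(\Lambda,\R):h_c+\langle v,c\rangle\ge0\text{ for all }c\}
\]
is non-empty. After enlarging $e$, its vertices are integral. Let $V$ be the affine toric variety of the cone over $\Pi\times\{1\}$. The dual cone is generated by the given monomials and $\nu$. Hence:
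\begin{itemize}
\item the divisor of $\nu$ is the reduced toric boundary of $V$;
\item the given monomials are regular on $V$, and a meromorphic section $\rho(\nu,s)$ on which they are all holomorphic extends to a section of $V$;
\item the character lattice of an orbit in $\{\nu=0\}$ embeds in $\Lambda$, and is spanned over $\Q$ by the given monomials that do not vanish on that orbit.
\end{itemize}

\subsection{Critical Points of Type II}\label{sec:II}

Apply \S\ref{sec:models} to the monomials $m_c$. Take $\Lambda=\ov\bN$ if $k$ is even, and $\Lambda=\ov\bN+\Z\frac b2$ if $k$ is odd. The linear function $-b$ is positive on $\Pi\setminus\{0\}$. So $\rho^{-b}$ is regular on $V$, and so is $\rho^{-b/2}$ when $k$ is odd. Let $\partial V\subset\{\nu=0\}$ be the zero set of $\rho^{-b}$. Its complement is $\Spec\C[\Lambda]\times\C_\nu$.

Substitute
\begin{align*}
y_i'=\rho^{-b}\xi_i&&y_0=\rho^{-b/2}\xi_0.
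\end{align*}
Let $Y$ be the open subset, on which $y$ is small, of the product of $V$ with the affine space with co-ordinates $(y_i,\xi_i,\xi_0,s)$. On $Y$, formula \eqref{eq:W} becomes the holomorphic function
\begin{equation}\label{eq:II}
W=\sum_iy_i\xi_i+\xi_0^2+\kappa_bm_b+\sum_{c\ne b}f_c(y)\,m_c.
\end{equation}

We compute the zeros of $\mathrm dW$ over an orbit in $\partial V$, at $s=0$. The derivatives in $\xi_i$ and $\xi_0$ give $y_i=0$ and $\xi_0=0$. The logarithmic derivatives in $\rho$ then give
\[
\sum_c\kappa_cm_c\cdot c=0.
\]
By (Morse), with $L_0=0$, this has finitely many solutions on the orbit. Finally the derivatives in $y_i$ determine the $\xi_i$. Away from $\partial V$, the special fiber is a finite cover of an open subset of $T$, and Lemma~\ref{lem:escape} applies. So $\mathrm dW$ has finitely many zeros on the special fiber.

At a critical point of Type II, the derivatives of \eqref{eq:W} in $y$ show that $\rho^by$ is holomorphic. The point therefore extends to a section of $Y$ through a zero of $\mathrm dW$ over $\partial V$. Conversely, the critical points near such a zero all have Type II.

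If $\Lambda=\ov\bN$, which is the case when $k$ is even, these zeros define untwisted toroidal germs. Otherwise, let $\tau$ be the covering involution of $\Spec\C[\Lambda]\to\Spec\C[\ov\bN]$, and let it act on $\xi_0$ by $-1$. It preserves $W$, and for $\nu\ne0$ the quotient of the fiber of $Y$ is an open subset of $T$. A pair of zeros exchanged by $\tau$ gives one untwisted germ.

At a zero fixed by $\tau$ we have $\partial^2W/\partial\xi_0^2=2$. The Morse lemma in the variable $\xi_0$ gives $W=W'-\frac12\tilde\xi_0^2$, where $W'$ is an invariant function of the other variables and $\tilde\xi_0$ is anti-invariant. Multiplication by $\mathrm d\tilde\xi_0$ identifies the anti-invariant Brieskorn lattice of $W'$ with the invariant Brieskorn lattice of $W$. So we obtain the twisted germ $(W',\tau)$.

\subsection{Critical Points of Type III}\label{sec:III}

Let $p$ have Type III, and let $\lambda_1<\dots<\lambda_h$ be the negative values among the $\ord m_c(p)$. Let $L_i\subset\ov\bN_\Q$ be the span of the $c$ with $\ord m_c(p)\le\lambda_i$. Put $L_0=0$, $L=L_h$, and
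\[
I_i=\{c\in C\setminus L_{i-1}:\ord m_c(p)=\lambda_i\}.
\]
Choose a basis of $\ov\bN$ adapted to this flag, and write $\rho=(\rho_1,\dots,\rho_h,\rho')$ accordingly. Here $\rho_i$ is a possibly empty block of co-ordinates corresponding to $L_i/L_{i-1}$.

Put $\lambda_0=\ord\rho^b(p)$. Every $m_c\rho^{-b}$ tends to zero at $p$, so $\lambda_0<\lambda_1$. The derivatives of \eqref{eq:W} in $y$ give
\begin{align}\label{eq:y}
\ord y(p)\ge\lambda_1-\lambda_0&&\ord\big(\rho^bq(y)\big)(p)>\lambda_1.
\end{align}
So the leading coefficients of $\rho_1(p)$ form a critical point of $\sum_{c\in I_1}\kappa_c\rho^c$.

If $b\notin I_1$ then $I_1$ lies in an affine hyperplane that misses the origin. This critical point is then not isolated, contrary to (Morse). Hence $b\in L_1$, and $\rho^bq(y)$ involves only $y$ and $\rho_1$. By induction on $i$, the derivatives in $\rho_i$ now show that the leading coefficients of $\rho_i(p)$ form a critical point of $\sum_{c\in I_i}\kappa_c\rho^c$, with the earlier blocks fixed at their leading coefficients. This critical point is non-degenerate by (Morse). In particular it is algebraic over the $\kappa_c$ with $c\in L_i$, as the induction requires.

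Let $W_L$ be the sum of $\rho^bq(y)$ and the terms of \eqref{eq:W} with $c\in L$, and put $u=W_L(p)$. Substitute
\begin{align*}
y=y(p)+\nu^{-\lambda_0/2}\,\xi_0&&\rho_i=\rho_i(p)\exp\big(\nu^{-\lambda_i/2}\,\xi_i\big)
\end{align*}
where now each $\xi_i$ is a vector. We claim that $W_L-u$ is holomorphic at $\nu=0$, and restricts there to a non-degenerate quadratic form $Q(\xi)$.

To see this, expand $W_L$ in $\xi$. The first derivatives of $W_L$ at $p$, with respect to $y$ and $\log\rho_i$, are the negatives of those of $W-W_L$, which are holomorphic. So the linear terms vanish at $\nu=0$. A summand $f_c(y)m_c$ or $\kappa_bm_b$ of order $\lambda_i$ depends only on $y,\rho_1,\dots,\rho_i$. Its terms of degree at least two are therefore holomorphic, and only those quadratic in $\xi_i$ survive at $\nu=0$. Summands of non-negative order contribute nothing in the limit. By \eqref{eq:y}, the summand $\rho^bq(y)$ contributes a non-zero multiple of $q(\xi_0)$. So $Q$ is block diagonal, with non-degenerate blocks, which proves the claim.

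A term of \eqref{eq:W} with $c\notin L$ has the form $\nu^{h_c}(\rho')^{c'}$ times a unit whose restriction to $\nu=0$ is independent of $\xi$. The exponents $c'$ positively span $\ov\bN_\R/L_\R$, and these monomials are holomorphic at $p$. Apply \S\ref{sec:models} to them to get $V$. Then $W-u$ is holomorphic near $\nu=0$ on the product of $V$ with the space of $(\xi,s)$.

On the special fiber, the zeros of $\mathrm dW$ have $\xi=0$. There are finitely many on each orbit, by (Morse) with $L_0=L$. The point $p$ extends to a section through one of them, and so belongs to an untwisted toroidal germ of $W-u$.

Any other critical point of this germ has Type III and the same flag. The chart built from it differs from the chart above by a holomorphic translation of $\xi$. So these germs partition the critical points of Type III.

\subsection{Facets at Distance One}\label{sec:facet}

Let $F$ be a facet at lattice distance one. Then $\ov\bN=\Z$ and we may take $b=-1$. Formula \eqref{eq:W} reads
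\[
W=\frac{\kappa_b\mu+q(y)}\rho+G(y,\rho)
\]
with $G$ holomorphic at the origin. At a critical point near the node, the derivatives in $y$ give $y=O(\rho)$. The derivative in $\rho$ then gives $\mu=O(\rho^2)$. In particular there are no points of Type III.

If $k$ is odd, we replace the model of \S\ref{sec:II} by a smooth one. Take $e$ even, let $\sigma$ be a square root of $-\kappa_b\nu^e$, and substitute $y_i'=\rho\,\xi_i$ and $y_0=\sigma+\rho v$. Then
\[
W=2\sigma v+\rho v^2+\sum_iy_i\xi_i+G(y,\rho)
\]
is holomorphic in $(\rho,v,y_i,\xi_i)$, including along $\rho=0$. There we have $\partial W/\partial v=2\sigma$, so no critical points have been added for $\nu\ne0$.

For $\nu=\rho=0$, the critical point equations give $y_i=0$, determine the $\xi_i$, and impose a monic quadratic equation on $v$. Together with Lemma~\ref{lem:escape}, this shows that the critical points on the special fiber are isolated. Since $y=O(\rho)$ and $\sigma=O(\rho)$, every critical point tending to the node converges to one of them. We obtain untwisted germs with $V=\C$.

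\subsection{Proof of Theorem~\ref{thm:toric}}

We have partitioned the critical points among finitely many toroidal germs of $W-u$, where $u=0$ except for Type III. For $\nu\ne0$ each chart is an open subset of $T$, after dividing by $\tau$ where necessary. So the direct sum $\ov\sfF$ of the Brieskorn lattices of these germs restricts to $\sfF$ for $\nu\ne0$, compatibly with $\Psi$.

Subtracting $u$ from $W$ changes the connection by $\mathrm d(u/z)$, which gives (1). In each chart, a monomial $d$-form on $T$ is a holomorphic logarithmic form times a Laurent monomial on $V$. Since $\nu$ vanishes on every boundary divisor, this gives (2). Parts (3) and (4) follow from Theorem~\ref{thm:log} and Lemma~\ref{lem:regular}(2), because twisted germs arose only in \S\ref{sec:II} for odd $k$, and were avoided in \S\ref{sec:facet}. \qed

\section{Examples}\label{sec:examples}

\begin{example}[the conifold]\label{ex:conifold}
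The simplest local model for a facet of a reflexive three-dimensional polytope is
\begin{align*}
W=\frac{\mu+y_1y_1'}\rho+\rho&&\omega=\frac{\mathrm d\rho}\rho\,\mathrm dy_1\,\mathrm dy_1'.
\end{align*}
Here $V=\C^2$, with co-ordinates $(\rho,\rho')$ and $\mu=\rho\rho'$. Formula \eqref{eq:II} gives $W=\rho+\rho'+y_1\xi_1$. This is the mirror of $\mathbb P^1$ plus a quadratic form, and $\mu=0$ is its large radius limit.

Let $\zeta_0=\mathrm d\log\rho\,\mathrm dy_1\,\mathrm d\xi_1$. Then $\sfJ=\cO[\rho]/(\rho^2-\mu)$ and
\[
P\big((\alpha+\beta\rho)\zeta_0\big)=\alpha^2-\mu\beta^2.
\]
So $\Omega^\zeta$ is holomorphic at $\mu=0$ whenever $\alpha\ne0$. On the other hand $\omega=\rho\,\zeta_0$, and so $P(\omega)=-\mu$. This is the source of the conifold poles.

The same happens for every face of even dimension $k$. In the chart of \S\ref{sec:II}, the invariant volume form on $T$ is $\rho^{-kb/2}$ times a logarithmic volume form. It vanishes at the limit of every critical point of Type II.
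\end{example}

\begin{example}[a singularity in genus zero]\label{ex:singular}
Let $(w_1,\dots,w_4)=(2,2,3,3)$ and $b=-(w_1,\dots,w_4)$. Let $\Delta\subset\R^4\times\R$ be the convex hull of the four standard basis vectors of $\R^4$ and the points $(b,\pm1)$. Let $F$ be the edge joining $(b,1)$ and $(b,-1)$.

The weighted projective space $\mathbb P(1,2,2,3,3)$ is terminal. So the only further lattice points of $\Delta$ are $(b,0)$ and the origin. After rescaling, and up to an additive constant, \S\ref{sec:II} gives the twisted germ of
\[
W'=m+\rho_1+\dots+\rho_4,\qquad m=\mu\rho^b,
\]
at the torus-fixed point of $V$. We show that its lattice $\sfF$ has no section $\zeta$ for which $\Omega^\zeta_{0,3}$ is holomorphic at $\nu=0$. We fix $s$ throughout.

On the critical locus, $\rho_i=w_im$ and $m^{11}$ is a non-zero constant times $\mu$. The anti-invariant monomials that are regular on $V$ are $m^{1/2}\mu^{-\alpha}\rho^c$, with $\alpha\le\frac12$ and $c_i\ge w_i\alpha$. So, after division by $m^{1/2}$, the module $\sfF/z\sfF$ has the basis $e_j=\mu^{-\alpha_j}m^j$, $0\le j\le10$, where
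\[
\alpha_j=\max\Big\{\alpha:\lceil\alpha-\tfrac12\rceil+\sum_i\lceil w_i\alpha\rceil\le j\Big\}.
\]
Explicitly,
\[
(\alpha_0,\dots,\alpha_{10})=\big(0,0,0,0,\tfrac13,\tfrac13,\tfrac12,\tfrac12,\tfrac12,\tfrac23,\tfrac23\big).
\]
Give $m$ degree $1$ and $\mu$ degree $11$. Then $e_0=1$, and all the other $e_j$ have positive degree. Let $B$ be the ring of meromorphic functions on the critical locus which preserve this module. It is contained in the span of the $e_j$, and has a basis of monomials. So it is local and non-negatively graded.

The product defined by $\Omega^\zeta_{0,3}$ is $s_1*s_2=s_1s_2/\zeta$. If it were holomorphic, then $\zeta$ would generate $\sfF/z\sfF$ over $B$. By Nakayama's lemma some $e_j$ would then be a generator, and for reasons of degree it would be $e_0$. The span of the $e_j$ would thus be a ring. But $e_4^2=\mu^{-1/6}e_8$ does not lie in that span.
\end{example}

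\begin{thebibliography}{99}

\bibitem{AGV}
V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps}, Volumes I and II, Birkh\"auser, 1985 and 1988.

\bibitem{Brini}
A.~Brini, \emph{Conifold gap and all-genus mirror symmetry for local $\mathbb P^2$}, preprint, 2025.

\bibitem{CMW}
K.~Chan, Z.~N. Ma and H.~Wen, \emph{A perturbative construction of primitive forms from log Landau--Ginzburg mirrors of toric manifolds}, arXiv:2312.04239.

\bibitem{CGYZ}
H.-L. Chang, S.~Guo, L.~You and H.~Zhang, \emph{Conifold gap for the quintic threefold}, arXiv:2609.13921.

\bibitem{CCFZ}
J.~Chen, L.~Chen, B.~Fang and Z.~Zong, \emph{Conifold gap theorem for topological recursion}, arXiv:2608.11960.

\bibitem{CCIT}
T.~Coates, A.~Corti, H.~Iritani and H.-H. Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. \textbf{114} (2020).

\bibitem{CI:convergence}
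T.~Coates and H.~Iritani, \emph{On the convergence of Gromov--Witten potentials and Givental's formula}, Michigan Math. J. \textbf{64} (2015); arXiv:1203.4193.

\bibitem{CI}
T.~Coates and H.~Iritani, \emph{A Fock sheaf for Givental quantization}, Kyoto J. Math. \textbf{58} (2018); arXiv:1411.7039.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{Givental:semisimple}
A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, Internat. Math. Res. Notices (2001), no.~23.

\bibitem{Givental:quantization}
A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem{Hochster}
M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972).

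\bibitem{Iritani:integral}
H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009).

\bibitem{Iritani:discrepant}
H.~Iritani, \emph{Global mirrors and discrepant transformations for toric Deligne--Mumford stacks}, SIGMA \textbf{16} (2020).

\bibitem{Janda}
F.~Janda, \emph{Frobenius manifolds near the discriminant and relations in the tautological ring}, Lett. Math. Phys. \textbf{108} (2018); arXiv:1505.03419.

\bibitem{MR}
E.~Mann and T.~Reichelt, \emph{Logarithmic degenerations of Landau--Ginzburg models for toric orbifolds and global $tt^*$ geometry}, arXiv:1605.08937.

\bibitem{Milanov}
T.~Milanov, \emph{Analyticity of the total ancestor potential in singularity theory}, Adv. Math. \textbf{255} (2014); arXiv:1303.3103.

\bibitem{PPZ}
R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015); arXiv:1303.1043.

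\bibitem{RS}
T.~Reichelt and C.~Sevenheck, \emph{Logarithmic Frobenius manifolds, hypergeometric systems and quantum $\mathcal D$-modules}, J. Algebraic Geom. \textbf{24} (2015); arXiv:1010.2118.

\bibitem{Teleman}
C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem{CEI}
\emph{On the limiting behavior of categorical enumerative invariants}, arXiv:2612.30323.

\end{thebibliography}

\end{document}
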